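\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A short proof of almost sure scattering]{A short proof of almost sure scattering for the energy-critical NLS with randomized radial data in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Killip, Murphy and Visan that the defocusing cubic NLS on $\R^4$ scatters almost surely for Wiener-randomized radial data in $H^s$, $\frac56<s<1$. The proof covers the larger range $s>\frac12$ of Dodson, L\"uhrmann and Mendelson. It uses no local theory for a forced equation, no approximate Morawetz estimate and no double bootstrap.
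\end{abstract}

\maketitle

\section{Introduction}

We consider
\begin{equation}\label{nls}
(i\partial_t+\Delta)u=N(u):=|u|^2u\qquad\text{on }\R\times\R^4.
\end{equation}
Solutions are understood in the sense of Duhamel's formula. We write $U(t)=e^{it\Delta}$, and $Ug$ for the function $(t,x)\mapsto U(t)g(x)$.

Fix $\varphi\in C_c^\infty(\R^4)$ with $\sum_{k\in\Z^4}\varphi(\xi-k)=1$, and let $P_k$ be the Fourier multiplier with symbol $\varphi(\xi-k)$. Let $(X_k)_{k\in\Z^4}$ be independent, mean zero, real or complex Gaussians of uniformly bounded variance. The Wiener randomization of $f$ is
\[
f^\omega=\sum_{k\in\Z^4}X_k(\omega)P_kf .
\]

\begin{theorem}\label{main}
Let $s>\frac12$ and let $f\in H^s(\R^4)$ be radial. For almost every $\omega$, the following hold with $g=f^\omega$.
\begin{enumerate}
\item[(a)] Equation \eqref{nls} has a global solution $u$ with $u(0)=g$ and
\[
u-Ug\in C(\R;H^1)\cap L^4_tL^8_x(\R\times\R^4).
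\]
\item[(b)] There are unique $u_\pm\in H^1$ such that $\|u(t)-U(t)(g+u_\pm)\|_{H^1}\to0$ as $t\to\pm\infty$.
\item[(c)] On any interval $I\ni0$, $u$ is the only solution with data $g$ in $Ug+C(I;\dot H^1)$.
\end{enumerate}
\end{theorem}

\subsection*{Previous results}
Killip, Murphy and Visan \cite{KMV} proved this for $\frac56<s<1$, with uniqueness in the class in (a). Dodson, L\"uhrmann and Mendelson \cite{DLM} reached $\frac12<s<1$, with scattering stated in $\dot H^1$ and uniqueness in an auxiliary space. To my knowledge this is still the best range for this randomization.

Both proofs follow a scheme introduced for the wave equation in \cite{DLMw}. Put $F=Uf^\omega$ and $v=u-F$. One develops a local theory, a blowup criterion and a perturbation theory for the forced equation solved by $v$. One then couples an approximate Morawetz estimate for $v$ to an energy increment estimate in a double bootstrap. The proof in \cite{KMV} also needs weighted radial Strichartz estimates, and the one in \cite{DLM} needs lateral function spaces and frequency-localized trilinear estimates. The same scheme is used in the recent work \cite{FYY} on the Hartree equation. Spitz \cite{Sp} and Shen, Soffer and Wu \cite{SSW} treat nonradial data, but with different randomizations, so their results do not contain Theorem~\ref{main}.

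\subsection*{What is new}
The contribution is the proof; the range of $s$ is that of \cite{DLM}. It rests on two observations.

\emph{1. The gradient of $F$ lies in the endpoint Strichartz space $L^2_tL^4_x$}, as it would if $f^\omega$ were in $H^1$. So $u$ itself can be measured in an ordinary $H^1$-level Strichartz norm. The nonlinearity is never expanded in $v$ and $F$, and H\"older's inequality is the only nonlinear estimate. One stability lemma for \eqref{nls} then gives both the spacetime bound and the solution, as a limit of smooth global solutions. No local theory or blowup criterion for rough data is needed.

\emph{2. The Morawetz identity can be applied to $u$ instead of $v$}, because $F$ is bounded in $H^{1/2}$. It then has no error terms. Together with the first observation, it reduces the energy bound to the inequality $A\lesssim A^{3/4}$ on an arbitrarily long time interval. This replaces the double bootstrap.

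\subsection*{Borrowed ideas}
The following ideas come from earlier work; whatever we need of them is proved below. The pointwise bound \eqref{point} and the Morawetz weight $\jb x$ are used in \cite{KMV}. Our modified energy is implicit in the energy increment computation there; compare also \cite{SSW}, where it is remarked that the interaction Morawetz estimate holds for $u$ itself when $s>\frac12$. Combining local smoothing with the decay of the square function of a radial function is due to \cite{DLM}. Comparing with finite-energy solutions on finitely many intervals goes back to \cite{Z,TVZ}, and to \cite{P} for random data. The uniqueness argument is the standard one, as in \cite{CKSTT}.

\section{Background}

Let $\jb x=(1+|x|^2)^{1/2}$, $\|\cdot\|_p=\|\cdot\|_{L^p(\R^4)}$ and $H^\infty=\bigcap_mH^m$. For a time interval $I$, set
\[
\|u\|_{S(I)}=\|u\|_{L^2_tW^{1,4}_x(I\times\R^4)}+\|u\|_{L^4_tL^8_x(I\times\R^4)}.
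\]
Both time exponents are finite. So if $\|u\|_{S(I)}\le L$ and $\delta>0$, then $I$ splits into $O_{L,\delta}(1)$ intervals on which the $S$ norm of $u$ is at most $\delta$. The product rule and H\"older's inequality, in the form $L^4_tL^8_x\cdot L^4_tL^8_x\cdot L^2_tL^4_x\subset L^1_tL^2_x$, give
\begin{equation}\label{holder}
\|N(u)-N(w)\|_{L^1(I;H^1)}\lesssim\bigl(\|u\|_{S(I)}+\|w\|_{S(I)}\bigr)^2\|u-w\|_{S(I)}.
\end{equation}

We quote two deterministic results, both of which are also quoted in \cite{KMV} and \cite{DLM}.

\subsection*{Strichartz estimates \cite{KT}}
If $(i\partial_t+\Delta)z=G$ on an interval $I\ni t_0$, then on $I\times\R^4$
\begin{equation}\label{str0}
\|z\|_{L^2_tL^4_x}+\|z\|_{L^4_tL^{8/3}_x}\lesssim\|z(t_0)\|_2+\|G\|_{L^1_tL^2_x+L^2_tL^{4/3}_x}.
\end{equation}
Since $W^{1,8/3}(\R^4)\subset L^8(\R^4)$, it follows that
\begin{equation}\label{str1}
\|z\|_{S(I)}+\|z\|_{L^\infty(I;H^1)}\lesssim\|z(t_0)\|_{H^1}+\|G\|_{L^1(I;H^1)}.
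\end{equation}

\subsection*{Finite-energy solutions \cite{RV}}
For every $t_0\in\R$ and $w_0\in H^1$, equation \eqref{nls} has a global solution $w\in C(\R;H^1)$ with $w(t_0)=w_0$. Its $L^2$ norm is conserved, and
\begin{equation}\label{RV}
\|w\|_{S(\R)}\le\Lambda(\|w_0\|_{H^1})
\end{equation}
for a fixed nondecreasing function $\Lambda$. If $w_0\in H^\infty$, then $w\in C^1(\R;H^m)$ for all $m$. This is the theorem of Ryckman and Visan \cite[Theorem~1.1]{RV} together with standard persistence of regularity (cf.\ \cite[Lemma~3.6]{RV}). We call these solutions \emph{$H^1$ solutions}.

\section{The deterministic argument}

We measure initial data by
\[
\|g\|_Y=\|g\|_{H^{1/2}}+\|g\|_4+\|Ug\|_{S(\R)}+\|\jb x^{1/2}\nabla Ug\|_{L^2_tL^\infty_x(\R\times\R^4)}.
\]
No symmetry is assumed in this section.

\begin{lemma}[Energy bound]\label{energy}
Let $g\in H^\infty$ with $\|g\|_Y\le R$, and let $u$ be the $H^1$ solution with $u(0)=g$. Then
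\[
\sup_{t\in\R}\|u(t)-U(t)g\|_{H^1}\le K(R),
\]
where $K(R)$ depends only on $R$.
\end{lemma}

\begin{proof}
Put $F=Ug$ and $v=u-F$. These functions lie in $C^1(\R;H^m)$ for all $m$, which justifies the computations below. Fix $T>0$ and set
\[
\cE(t)=\tfrac12\|\nabla v(t)\|_2^2+\tfrac14\|u(t)\|_4^4,\qquad A=1+\max_{|t|\le T}\cE(t)<\infty.
\]
Implicit constants may depend on $R$, but not on $T$. Conservation of mass gives $\|v(t)\|_2\le2R$. Hence
\begin{equation}\label{half}
\|u(t)\|_{H^{1/2}}^2\lesssim\|g\|_{H^{1/2}}^2+\|v(t)\|_2\|v(t)\|_{H^1}\lesssim A^{1/2}\qquad\text{for }|t|\le T.
\end{equation}

Let $a=\jb x$ and $M(t)=2\Im\int\bar u\,\nabla a\cdot\nabla u\,dx$. The function $a$ is convex, and
\[
\Delta a=3a^{-1}+a^{-3},\qquad-\Delta^2a=3a^{-3}+6a^{-5}+15a^{-7}.
\]
Using \eqref{nls} and integrating by parts gives the usual Morawetz identity (cf.\ \cite{LS}):
\[
M'=\int\Bigl(4\sum_{j,l}\partial_j\partial_la\,\Re(\partial_j\bar u\,\partial_lu)-(\Delta^2a)|u|^2+(\Delta a)|u|^4\Bigr)dx\ \ge\ \int\frac{|u|^4}{\jb x}\,dx.
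\]
Multiplication by $\nabla a$ is bounded on $L^2$ and on $H^1$, hence on $H^{1/2}$. Therefore
$|M|\le2\|u\nabla a\|_{H^{1/2}}\|\nabla u\|_{H^{-1/2}}\lesssim\|u\|_{H^{1/2}}^2$, and \eqref{half} yields
\begin{equation}\label{mor}
\int_{-T}^T\!\int\frac{|u|^4}{\jb x}\,dx\,dt\lesssim A^{1/2}.
\end{equation}

Next we differentiate $\cE$. Since $u_t=v_t+i\Delta F$,
\[
\cE'=\Re\int\bigl(-\Delta v+N(u)\bigr)\overline{v_t}\,dx+\Re\int N(u)\,\overline{i\Delta F}\,dx.
\]
The first term vanishes, because $-\Delta v+N(u)=iv_t$. In the second, integrate by parts and use $|\nabla N(u)|\le3|u|^2(|\nabla v|+|\nabla F|)$. This gives
\[
|\cE'|\le3\Bigl(\int\frac{|u|^4}{\jb x}\,dx\Bigr)^{1/2}\|\nabla v\|_2\,\|\jb x^{1/2}\nabla F\|_\infty+3\|u\|_4^2\,\|\nabla F\|_4^2.
\]
Now integrate in time, using Cauchy--Schwarz, \eqref{mor}, $\|g\|_Y\le R$ and $\cE(0)=\frac14\|g\|_4^4$. We obtain
\[
A\lesssim1+A^{1/4}A^{1/2}+A^{1/2}\lesssim A^{3/4}.
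\]
Thus $A\lesssim1$ uniformly in $T$. Together with $\|v(t)\|_2\le 2R$, this proves the lemma.
\end{proof}

\begin{lemma}[Stability]\label{stab}
For every $L>0$ there are $\eps_L,C_L>0$ with the following property. Let $u,w$ be $H^1$ solutions and let $I\ni t_0$ be an interval. If
\[
\|w\|_{S(I)}\le L\qquad\text{and}\qquad\eps:=\bigl\|U(t-t_0)\bigl(u(t_0)-w(t_0)\bigr)\bigr\|_{S(I)}\le\eps_L,
\]
then $\|u-w\|_{S(I)}\le C_L\eps$.
\end{lemma}

\begin{proof}
The two time directions are treated alike, so assume $t_0=\min I$. The function $y(t)=\|u-w\|_{S([t_0,t])}$ is continuous and nondecreasing, and $y(t_0)=0$. Let $\delta\in(0,1]$. Split $I$ at points $t_0<t_1<\cdots$ into $O_{L,\delta}(1)$ intervals $I_j$, with left endpoints $t_j$, such that $\|w\|_{S(I_j)}\le\delta$.

Suppose $t\in I_j$ and $y(t)\le\delta$. Use Duhamel's formula and \eqref{str1}, and apply \eqref{holder} on $[t_0,t_j]$ and on $[t_j,t]$. With an absolute constant $C$, we get
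\[
y(t)\le\eps+C(2L+1)^2y(t_j)+C(3\delta)^2y(t).
\]
Fix $\delta$ so that $C(3\delta)^2\le\frac12$. Then $y(t)\le2\eps+2C(2L+1)^2y(t_j)$. By induction on $j$, there is a constant $C_L$ such that $y(t)\le C_L\eps$ whenever $y(t)\le\delta$. Take $\eps_L=\delta/(2C_L)$. Then the continuous function $y$ never reaches $\delta$, and the lemma follows.
\end{proof}

\begin{proposition}\label{det}
Let $g_n\in H^\infty$ be a sequence that is bounded and Cauchy for $\|\cdot\|_Y$, and let $g$ be its limit in $H^{1/2}$. Then conclusions \textup{(a)--(c)} of Theorem~\ref{main} hold for $g$.
\end{proposition}

\begin{proof}
Let $u_n$ be the $H^1$ solution with $u_n(0)=g_n$. Put $R=\sup_n\|g_n\|_Y$ and $L=\Lambda(K(R))$.

\emph{A uniform bound.} For each $n$, split $\R$ into $O_R(1)$ intervals $I$ with $\|Ug_n\|_{S(I)}\le\eps_L$. Given such an $I$, pick $t_0\in I$ and let $w$ be the $H^1$ solution with $w(t_0)=u_n(t_0)-U(t_0)g_n$. By Lemma~\ref{energy} and \eqref{RV}, $\|w\|_{S(\R)}\le L$. Moreover,
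\[
U(t-t_0)\bigl(u_n(t_0)-w(t_0)\bigr)=U(t)g_n.
\]
So Lemma~\ref{stab} gives $\|u_n\|_{S(I)}\le L+C_L\eps_L$. Summing over the intervals, we find $\sup_n\|u_n\|_{S(\R)}<\infty$.

\emph{Existence and scattering.} We can now apply Lemma~\ref{stab} to $u_n$ and $u_m$, with $I=\R$ and $t_0=0$. For large $n$ and $m$ it gives $\|u_n-u_m\|_{S(\R)}\lesssim_R\|g_n-g_m\|_Y$. Hence $u_n$ converges to some $u$ in $S(\R)$. By \eqref{holder}, $N(u_n)\to N(u)$ in $L^1(\R;H^1)$. Passing to the limit in Duhamel's formula gives
\[
u(t)-U(t)g=-iU(t)\int_0^tU(-\tau)N(u(\tau))\,d\tau.
\]
Since $N(u)\in L^1(\R;H^1)$, this formula and \eqref{str1} prove (a). The formula also proves (b), with
\[
u_\pm=-i\int_0^{\pm\infty}U(-\tau)N(u(\tau))\,d\tau.
\]
These states are unique because $U(t)$ is unitary on $H^1$.

\emph{Uniqueness.} Let $u+z$ be another solution as in (c). By Sobolev embedding, $z\in C(I;L^4)$. So the set of times at which $z$ vanishes is closed in $I$, and it contains $0$. Let $t_0$ be such a time, and let $J$ be a compact interval that is a neighbourhood of $t_0$ in $I$. Since $|N(u+z)-N(u)|\lesssim|u|^2|z|+|z|^3$, estimate \eqref{str0} gives, on $J\times\R^4$,
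\[
\|z\|_{L^2_tL^4_x}\lesssim\|u^2z\|_{L^1_tL^2_x}+\|z^3\|_{L^2_tL^{4/3}_x}\le\bigl(\|u\|_{L^4_tL^8_x}^2+\|z\|_{L^\infty_tL^4_x}^2\bigr)\|z\|_{L^2_tL^4_x}<\infty.
\]
The factor in parentheses tends to $0$ as $J$ shrinks to $t_0$, so $z=0$ near $t_0$. The set is therefore also open, and $z\equiv0$.
\end{proof}

\section{Random data}

It remains to show that $f^\omega$ is almost surely a limit as in Proposition~\ref{det}. The only property of the $X_k$ that we use is Khinchin's inequality,
\begin{equation}\label{khin}
\Bigl\|\sum_kc_kX_k\Bigr\|_{L^r(\Omega)}\lesssim_r\|c\|_{\ell^2},\qquad2\le r<\infty.
\end{equation}
Randomization is the Fourier multiplier with symbol $\sum_kX_k\varphi(\xi-k)$, a locally finite sum. So it commutes with $U(t)$ and $\nabla$, and it does not enlarge Fourier supports. By \eqref{khin} and Plancherel's theorem,
\begin{equation}\label{Hs}
\E\|f^\omega\|_{H^\sigma}^2\lesssim\|f\|_{H^\sigma}^2\qquad\text{for all }\sigma\in\R.
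\end{equation}
For a scalar or vector-valued $h\in L^2(\R^4)$, define the square function $Qh=\bigl(\sum_k|P_kh|^2\bigr)^{1/2}$.

\begin{lemma}\label{square}
Let $2\le q\le r\le\infty$. Then
\begin{equation}\label{Q1}
\|Qh\|_r\lesssim\|h\|_q.
\end{equation}
If $|h|$ is radial, then also
\begin{equation}\label{Q2}
\|\jb x^{\frac34-\frac3r}Qh\|_r\lesssim\|\jb x^{-\frac34}h\|_2.
\end{equation}
\end{lemma}

\begin{proof}
The convolution kernel of $P_k$ is $e^{ik\cdot y}\psi(y)$ for a fixed Schwartz function $\psi$. Let $m(y)=\sum_kc_ke^{ik\cdot y}$ be a trigonometric polynomial. By Cauchy--Schwarz,
\[
\Bigl|\sum_kc_kP_kh\Bigr|^2=|(m\psi)*h|^2\le\Bigl(\int|m|^2|\psi|\Bigr)\,\bigl(|\psi|*|h|^2\bigr)\lesssim\|c\|_{\ell^2}^2\,\bigl(|\psi|*|h|^2\bigr).
\]
The last step uses Parseval's identity on $[0,2\pi]^4$ and the boundedness of $\sum_{\ell\in\Z^4}|\psi(y+2\pi\ell)|$. By duality in $\ell^2$, applied to each component of $h$,
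\begin{equation}\label{point}
(Qh)^2\lesssim|\psi|*|h|^2.
\end{equation}
Young's inequality now gives \eqref{Q1}.

Since $\jb x^{\pm3/2}\lesssim\jb{x-y}^{3/2}\jb y^{\pm3/2}$, estimate \eqref{point} also gives
\[
\jb x^{\pm3/2}\,Qh(x)^2\lesssim\int\jb{x-y}^{-5}\jb y^{\pm3/2}|h(y)|^2\,dy.
\]
Taking the minus sign and integrating in $x$ proves \eqref{Q2} for $r=2$.

Now take the plus sign. Any unit cube contains a fraction $O(\jb\rho^{-3})$ of the sphere $|y|=\rho$, and $\sum_{\ell\in\Z^4}\jb\ell^{-5}<\infty$. So the mean of $\jb{x-y}^{-5}$ over this sphere is $O(\jb\rho^{-3})$, uniformly in $x$. As $|h|$ is radial, polar coordinates show that the right side is $\lesssim\int\jb y^{-3/2}|h(y)|^2\,dy$. This is \eqref{Q2} for $r=\infty$. The remaining cases follow from the identity
\[
\jb x^{\frac34-\frac3r}Qh=\bigl(\jb x^{-\frac34}Qh\bigr)^{\frac2r}\bigl(\jb x^{\frac34}Qh\bigr)^{1-\frac2r}.\qedhere
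\]
\end{proof}

The right side of \eqref{Q2} is controlled by the classical local smoothing estimate \cite{CS,Sj,Ve}:
\begin{equation}\label{smooth}
\|\jb x^{-3/4}\nabla Uf\|_{L^2(\R\times\R^4)}\lesssim\|f\|_{H^{1/2}}.
\end{equation}
We recall its proof. Fix $x_j$, and let $x'$ denote the other three coordinates. In the Fourier integral for $\partial_jUf$, replace the variable $\xi_j$ by $|\xi|^2$ on each half-space $\pm\xi_j>0$. Plancherel's theorem in $(t,x')$ then gives
\[
\iint|\partial_jUf|^2\,dt\,dx'\lesssim\int|\xi_j||\hat f(\xi)|^2\,d\xi.
\]
Multiply by $\jb{x_j}^{-3/2}\ge\jb x^{-3/2}$, integrate in $x_j$, and sum over $j$.

\begin{lemma}\label{random}
Let $12\le p<\infty$ and $\lambda\ge1$. If $f\in L^2$ is radial and $\hat f$ is supported in $|\xi|\le\lambda$, then
\[
\E\|f^\omega\|_Y\lesssim_p\lambda^{4/p}\|f\|_{H^{1/2}}.
\]
\end{lemma}

\begin{proof}
The norms $\|f^\omega\|_{H^{1/2}}$ and $\|Uf^\omega\|_{L^2_tL^4_x}$ are controlled by \eqref{Hs} and \eqref{str0}. For the others, let $2\le q\le r<\infty$ and $\beta\in\R$. Jensen's inequality, Fubini's theorem and \eqref{khin} give
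\begin{equation}\label{moment}
\E\|\jb x^\beta h^\omega\|_r^q\le\bigl(\E\|\jb x^\beta h^\omega\|_r^r\bigr)^{q/r}\lesssim_r\|\jb x^\beta Qh\|_r^q.
\end{equation}
Take $h=f$ and $h=U(t)f$. By \eqref{Q1} and \eqref{str0},
\[
\E\|f^\omega\|_4^4\lesssim\|f\|_2^4,\qquad\E\|Uf^\omega\|_{L^4_tL^8_x}^4\lesssim\|Uf\|_{L^4_tL^{8/3}_x}^4\lesssim\|f\|_2^4.
\]
Next take $h=\nabla U(t)f$, whose modulus is radial. By \eqref{moment}, \eqref{Q2} and \eqref{smooth},
\begin{equation}\label{key}
\E\|\jb x^{\frac34-\frac3r}\nabla Uf^\omega\|_{L^2_tL^r_x}^2\lesssim_r\|f\|_{H^{1/2}}^2,\qquad2\le r<\infty.
\end{equation}
For $r=4$ the weight disappears, and \eqref{key} controls $\|\nabla Uf^\omega\|_{L^2_tL^4_x}$.

Only the weighted $L^2_tL^\infty_x$ norm remains. If $\hat h$ is supported in $|\xi|\le\lambda$, then $h=\chi_\lambda*h$, where $\chi_\lambda=\lambda^4\chi(\lambda\,\cdot)$ for a fixed Schwartz function $\chi$. By H\"older's inequality and $\jb x\lesssim\jb{x-y}\jb y$,
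\[
\|\jb x^{1/2}h\|_\infty\lesssim\|\jb x^{1/2}\chi_\lambda\|_{p'}\|\jb x^{1/2}h\|_p\lesssim\lambda^{4/p}\|\jb x^{1/2}h\|_p.
\]
Apply this to $h=\nabla U(t)f^\omega$ and use \eqref{key} with $r=p$, noting that $\frac34-\frac3p\ge\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $p\ge12$ with $\frac12+\frac4p<s$. Write $f=\sum_{j\ge0}f_j$, where $\hat f_0$ is the restriction of $\hat f$ to $|\xi|\le1$ and, for $j\ge1$, $\hat f_j$ is its restriction to $2^{j-1}<|\xi|\le2^j$. Each $f_j$ is radial, so Lemma~\ref{random} gives
\[
\E\sum_{j\ge0}\|f_j^\omega\|_Y\lesssim\sum_{j\ge0}2^{j(\frac12+\frac4p-s)}\|f\|_{H^s}<\infty.
\]
Hence, almost surely, the functions $g_n=\sum_{j\le n}f_j^\omega\in H^\infty$ form a bounded Cauchy sequence for $\|\cdot\|_Y$. Since $\hat g_n$ is the restriction of $\widehat{f^\omega}$ to $|\xi|\le2^n$, their limit is $f^\omega$. Proposition~\ref{det} completes the proof.
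\end{proof}

\end{document}
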